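\documentclass[10pt]{amsart}

\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\soc}{soc}

\begin{document}

\title[Tingley's problem by polarization]{A short solution to Tingley's problem for compact C$^*$-algebras and weakly compact JB$^*$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B04; Secondary 17C65, 46L70, 47B49}
\keywords{Tingley's problem; JB$^*$-triples; minimal tripotents; polarization}

\begin{abstract}
We give a short proof that every surjective isometry between the unit spheres of two weakly compact JB$^*$-triples is the restriction of a surjective real linear isometry. The real Hilbert--Schmidt product of two minimal tripotents $e$ and $v$ is a rational function of $\|e+v\|$ and $\|e-v\|$. A sphere isometry therefore preserves this product, and an orthogonal projection argument yields the extension. One argument covers all ranks and all types, including compact C$^*$-algebras.
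\end{abstract}

\maketitle

\section{Introduction}

Write $S(X)$ for the unit sphere of a Banach space $X$. In 1987, D.~Tingley \cite{Ting} asked whether each surjective isometry $f:S(X)\to S(Y)$ comes from a real linear isometry of $X$ onto $Y$.\smallskip

A.M.~Peralta and R.~Tanaka \cite[Theorem 3.13]{PT} showed that it does when $X$ and $Y$ are weakly compact JB$^*$-triples without direct summands of rank at most $3$, and $X$ has rank at least $5$. They also settled the case of compact C$^*$-algebras \cite[Theorem 3.14]{PT}. Their proof starts from the description of the closed faces of the ball by compact tripotents in the bidual \cite{EFHP}. It obtains a linear map from each face by Mankiewicz's theorem \cite{Mank}, and then glues these maps together. F.J.~Fern\'andez-Polo and Peralta \cite[Theorem 2.5]{FP} removed the rank conditions by treating the remaining Cartan factors type by type. Peralta \cite{Pe20} later allowed an arbitrary target space, using the strong Mankiewicz property of M.~Mori and N.~Ozawa \cite{MO}.\smallskip

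A recent preprint of OpenAI \cite{OAI} solves the problem for all Banach spaces. There an ultrapower makes the maximal defect of the radial extension attained. Darbo's fixed point theorem, applied on a specially constructed convex set, then aligns two extremal chords, and estimates in two parameter regimes rule out the resulting configuration.\smallskip

The aim of this note is an elementary proof of the theorem of Peralta and Tanaka, without rank conditions (Theorem \ref{t main} and Corollary \ref{c Cstar}). The statement is that of \cite[Theorem 2.5]{FP}; only the proof is new. We quote the basic properties of Peirce projections and the spectral decomposition of an element, which for a compact operator is its Schmidt expansion. Everything else is proved below. We need no description of the faces, no distinction of cases by type or rank, no fixed point theorem, and neither Mankiewicz's theorem nor that of Mazur and Ulam.\smallskip

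There are three steps. A polarization identity expresses the real Hilbert--Schmidt product of minimal tripotents $e,v$ through $\|e\pm v\|$ (Proposition \ref{p polarization}). Pairs of points at distance $2$ show that $f$ preserves minimal tripotents and their negatives (Lemma \ref{l minimal}). The triangle inequality shows that $f$ preserves spectral coefficients (Lemma \ref{l coefficient}). The theorem then follows from a computation in an inner product space.\smallskip

Several ingredients have precedents. The closest is the formula of Fern\'andez-Polo and Peralta \cite[Proposition 3.3]{FP}, which in the notation of Section \ref{s Jordan} reads
\[
\|e-v\|^2=1-\re\varphi_e(v)+\sqrt{(1-\re\varphi_e(v))^2-\|P_0(e)v\|^2}.
\]
Our polarization identity also results from writing this for $v$ and $-v$ and eliminating $\|P_0(e)v\|$; the two signs are combined in \cite[Corollary 3.4]{FP} when $\|e\pm v\|=\sqrt2$. Their formula rests on the list of subtriples generated by two minimal tripotents, and we give a direct proof of the identity instead. Maps on minimal tripotents that preserve distances, or the numbers $\varphi_e(v)$, are studied in \cite{Pe22}, and transition probabilities are used for Schatten classes in \cite{FJP}. The conclusions of Lemma \ref{l minimal} are known from \cite{PT,FP}, where they are derived from the facial structure. Trapping a point between two opposite faces, and building the extension from a norming family of functionals, are familiar devices in this subject (see \cite{FW,THL,MO}).

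\section{The Jordan theory needed for Tingley's problem}\label{s Jordan}

\subsection{Minimal tripotents in a JB$^*$-triple}

A \emph{JB$^*$-triple} is a complex Banach space $E$ with a continuous product $\{x,y,z\}$, symmetric and bilinear in $x,z$ and conjugate linear in $y$, subject to three conditions. The operators $L(x,y)=\{x,y,\cdot\,\}$ satisfy the Jordan identity
\[
[L(a,b),L(x,y)]=L(\{a,b,x\},y)-L(x,\{b,a,y\}),
\]
each $L(x,x)$ is hermitian with non-negative spectrum, and $\|\{x,x,x\}\|=\|x\|^3$. A C$^*$-algebra is an example, with $\{x,y,z\}=\frac12(xy^*z+zy^*x)$. All our triples are assumed to be non-zero.\smallskip

A \emph{tripotent} is an element $e=\{e,e,e\}$. It splits $E$ as $E_2(e)\oplus E_1(e)\oplus E_0(e)$, where $L(e,e)$ acts on $E_j(e)$ as the scalar $j/2$. We denote the corresponding projections by $P_j(e)$, and put $E_j(e)=\{0\}$ for $j\notin\{0,1,2\}$. The following facts are standard (see \cite[\S1, in particular Corollary 1.2 and Lemmas 1.3 and 1.6]{FR}).
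\begin{enumerate}
\item[(P1)] $\{E_i(e),E_j(e),E_k(e)\}\subseteq E_{i-j+k}(e)$, and both $\{E_2(e),E_0(e),E\}$ and $\{E_0(e),E_2(e),E\}$ are zero.
\item[(P2)] Each $P_j(e)$ is contractive, and $\|x+y\|=\max\{\|x\|,\|y\|\}$ for $x\in E_2(e)$ and $y\in E_0(e)$.
\item[(P3)] If $\|x\|=1$ and $P_2(e)x=e$, then $P_1(e)x=0$.
\end{enumerate}

Tripotents $e,v$ are \emph{orthogonal} if $v\in E_0(e)$ and $e\in E_0(v)$. A tripotent $e\neq0$ is \emph{minimal} if $E_2(e)=\CC e$. Let $\M(E)\subseteq S(E)$ be the set of minimal tripotents. For $e\in\M(E)$, the equation $P_2(e)x=\varphi_e(x)e$ defines a functional $\varphi_e$ of norm one, and $\varphi_{-e}=-\varphi_e$. By (P1),
\begin{equation}\label{eq rank one}
\{e,x,e\}=\overline{\varphi_e(x)}\,e,\qquad \varphi_e(\{x,e,x\})=\varphi_e(x)^2\qquad(x\in E).
\end{equation}
By (P2) and (P3),
\begin{equation}\label{eq face}
F_e:=\{x\in S(E):\varphi_e(x)=1\}=\{e+y: y\in E_0(e),\ \|y\|\le1\}.
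\end{equation}

\subsection{The inner product of a weakly compact JB$^*$-triple}

One calls $E$ \emph{weakly compact} when all the maps $z\mapsto\{x,z,x\}$, $x\in E$, are weakly compact. We use this hypothesis only through the spectral theorem of L.J.~Bunce and C.-H.~Chu \cite[Remark 4.6]{BC}: each $x\in E$ is a finite or norm convergent sum
\begin{equation}\label{eq spectral}
x=\sum_j\lambda_jw_j,\qquad \lambda_1\ge\lambda_2\ge\dots>0,
\end{equation}
with mutually orthogonal $w_j\in\M(E)$. (The sum is empty for $x=0$.) We call \eqref{eq spectral} a \emph{spectral decomposition}. Note that $x\in\lambda_jw_j+E_0(w_j)$ for each $j$, and that $\|x\|=\lambda_1=\varphi_{w_1}(x)$ by (P2). In particular,
\begin{equation}\label{eq norming}
\|x\|=\max_{e\in\M(E)}\re\varphi_e(x)\qquad(x\in E).
\end{equation}

Let $\soc(E)$ be the linear span of $\M(E)$, a dense subspace of $E$. The next lemma goes back to Y.~Friedman and B.~Russo \cite[Lemma 2.2]{FR}. For compact operators the form in question is $\operatorname{tr}(xy^*)$.

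\begin{lemma}\label{l inner}
Let $E$ be a weakly compact JB$^*$-triple. There is a sesquilinear form $\langle\cdot,\cdot\rangle$ on $E\times\soc(E)$, linear and norm continuous in the first variable, with $\langle x,e\rangle=\varphi_e(x)$ for $e\in\M(E)$. It is hermitian on $\soc(E)$, and if $x\in\soc(E)$ is decomposed as in \eqref{eq spectral}, then
\begin{equation}\label{eq HS}
\langle x,x\rangle=\sum_j\lambda_j^2\ge\|x\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $e,v\in\M(E)$. The Jordan identity with $(a,b)=(x,y)=(e,v)$ and \eqref{eq rank one} give $\overline{\varphi_e(v)}L(e,v)=\varphi_v(e)L(e,v)$. Hence $\overline{\varphi_e(v)}=\varphi_v(e)$ if $L(e,v)\ne0$, and by symmetry also if $L(v,e)\neq0$. If both operators vanish, then both numbers are $0$ by \eqref{eq rank one}.

For a finite sum $y=\sum c_ke_k$ with $e_k\in\M(E)$, put $\langle\cdot,y\rangle=\sum\overline{c_k}\varphi_{e_k}$. This continuous functional takes the value $\overline{\varphi_v(y)}$ at each $v\in\M(E)$. So it depends only on $y$, and the form is hermitian on $\soc(E)$. Finally, $\langle x,x\rangle=\sum\lambda_j\langle w_j,x\rangle=\sum\lambda_j^2$.
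\end{proof}

We write $(x|y)=\re\langle x,y\rangle$. This is a real inner product on $\soc(E)$, for which mutually orthogonal minimal tripotents are orthonormal.

\section{Solution to Tingley's problem by polarization}

We first recover $(e|v)$ from two distances.

\begin{proposition}\label{p polarization}
Let $e,v$ be minimal tripotents in a weakly compact JB$^*$-triple $E$, and put $p=\|e+v\|^2$ and $q=\|e-v\|^2$. Then
\[
(e|v)=\frac{(p-q)(p+q-2)}{2(p+q)}.
\]
\end{proposition}

The idea is easiest to see for operators. There $e\pm v$ can be written as $2\times2$ matrices $U\operatorname{diag}(1,\pm1)V^*$, whose determinants have the same modulus. The function $b$ below stands in for the squared modulus of the determinant.

\begin{proof}
We claim that a spectral decomposition $e+v=\sum\lambda_jw_j$ has at most two terms. Suppose it has at least two, and put $w=w_1$ and $y=\sum_{j\ge2}\lambda_jw_j$. Since $P_1(w)(e+v)=0$, the Peirce decompositions relative to $w$ have the form
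\[
e=\alpha w+h+e_0,\qquad v=\beta w-h+v_0,
\]
with $h\in E_1(w)$, $\alpha+\beta=\lambda_1$ and $e_0+v_0=y$. Exchanging $e$ and $v$ if necessary, we may assume $\beta\ne0$. By \eqref{eq rank one} and Lemma \ref{l inner}, $\{e,w,e\}=\alpha e$ and $\{v,w,v\}=\beta v$. Applying $P_0(w)$ and using (P1), we get
\[
\alpha e_0=\{h,w,h\}=\beta v_0,\qquad\text{and hence}\qquad \beta y=\lambda_1e_0.
\]
Since $w_2\in E_0(w)$, applying $P_0(w)$ to $\{e,w_2,e\}\in\CC e$ gives $\{e_0,w_2,e_0\}\in\CC e_0$. Therefore $\lambda_2^2w_2=\{y,w_2,y\}\in\CC y$, and the claim follows. It applies to $e-v$ as well, because $-v\in\M(E)$.\smallskip

For $x,z\in\soc(E)$ define
\[
b(x,z)=\langle x,z\rangle^2-\langle\{x,z,x\},z\rangle.
\]
In each variable, $b$ is the diagonal of a real bilinear map, so it obeys the parallelogram law. By \eqref{eq rank one}, it vanishes when either variable is a minimal tripotent. Consequently
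\[
b(e+v,e+v)=-b(e-v,e+v)=b(e-v,e-v).
\]
If $x$ has at most two spectral coefficients $\lambda_1\geq\lambda_2$, missing ones being read as $0$, then
\[
b(x,x)=(\lambda_1^2+\lambda_2^2)^2-\lambda_1^4-\lambda_2^4=2\lambda_1^2\lambda_2^2
=2\|x\|^2\bigl(\langle x,x\rangle-\|x\|^2\bigr).
\]
As $\langle e\pm v,e\pm v\rangle=2\pm2(e|v)$, the last two displays yield
\[
p\,\bigl(2+2(e|v)-p\bigr)=q\,\bigl(2-2(e|v)-q\bigr).
\]
Since $p+q>0$, we can solve for $(e|v)$.
\end{proof}

In the next two lemmas, $E$ and $B$ are weakly compact JB$^*$-triples and $f:S(E)\to S(B)$ is a surjective isometry. The first paragraph of the following proof is a version of \cite[Proposition 2.2]{FP}.

\begin{lemma}\label{l minimal}
We have $f(\M(E))=\M(B)$. Moreover, $f(-e)=-f(e)$ and $f(F_e)=F_{f(e)}$ for every $e\in\M(E)$.
\end{lemma}

\begin{proof}
For $x$ in either sphere, let $D(x)$ be the set of points of that sphere at distance $2$ from $x$. Clearly $f(D(x))=D(f(x))$ for $x\in S(E)$. By \eqref{eq norming}, $z\in D(x)$ if and only if $x\in F_w$ and $z\in F_{-w}$ for some minimal tripotent $w$. A minimal tripotent $e$ lies in $F_w$ only for $w=e$, because $\varphi_w(e)=1$ gives $\langle e-w,e-w\rangle=0$. Thus $D(e)=F_{-e}$.

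Fix $e\in\M(E)$. Since $\|f(e)-f(-e)\|=2$, there is $u\in\M(B)$ with $f(e)\in F_u$ and $f(-e)\in F_{-u}$. Then
\[
F_u\subseteq D(f(-e))=f(D(-e))=f(F_e).
\]
By \eqref{eq face}, all points of $F_e$ are within distance $1$ of $e$. So all points of $F_u$ are within distance $1$ of $f(e)$. Write $f(e)=u+y$ with $y\in B_0(u)$. If $y\neq0$, then $u-y/\|y\|\in F_u$ is at distance $1+\|y\|$ from $f(e)$, which is impossible. Hence $f(e)=u$. The same argument for the pair $(-e,-u)$ gives $f(-e)=-u$, and so $f(F_e)=D(-u)=F_u$. Applying this to $f^{-1}$ shows that $f$ maps $\M(E)$ onto $\M(B)$.
\end{proof}

\begin{lemma}\label{l coefficient}
Let $x=\lambda e+y\in S(E)$, where $e\in\M(E)$, $\lambda\in\mathbb R$ and $y\in E_0(e)$. Then $(f(x)|f(e))=\lambda$.
\end{lemma}

\begin{proof}
The points $\pm e+y$ lie in $F_{\pm e}$, at distance $1\mp\lambda$ from $x$. By Lemma \ref{l minimal}, the norm one functional $\psi=(\,\cdot\,|f(e))$ takes the values $\pm1$ at $f(\pm e+y)$. Therefore $1-\psi(f(x))\le1-\lambda$ and $1+\psi(f(x))\le1+\lambda$.
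\end{proof}

These three statements give the main result.

\begin{theorem}\label{t main}
Let $E$ and $B$ be weakly compact JB$^*$-triples. Every surjective isometry $f:S(E)\to S(B)$ is the restriction of a surjective real linear isometry $T:E\to B$.
\end{theorem}

\begin{proof}
For $e,v\in\M(E)$, Lemma \ref{l minimal} shows that $f(e)$ and $f(v)$ are minimal tripotents with $\|f(v)\pm f(e)\|=\|v\pm e\|$. By Proposition \ref{p polarization},
\begin{equation}\label{eq minimal pairs}
(f(v)|f(e))=(v|e)\qquad(e,v\in\M(E)).
\end{equation}
We shall extend this to
\begin{equation}\label{eq all pairs}
(f(x)|f(e))=(x|e)\qquad(x\in S(E),\ e\in\M(E)).
\end{equation}

By continuity, we may assume that $x$ has a finite spectral decomposition $x=\sum_{j=1}^n\lambda_jw_j$. Put $z=\sum_{j=1}^n\lambda_jf(w_j)\in\soc(B)$. By \eqref{eq minimal pairs}, $(z|f(e))=(x|e)$ for all $e\in\M(E)$, so it suffices to prove that $f(x)=z$.

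Since $\M(B)=f(\M(E))$, a spectral decomposition of $f(x)$ can be written as $\sum_k\mu_kf(u_k)$ with $u_k\in\M(E)$. Let $y_m$ be its partial sums, eventually constant if the sum is finite. Lemma \ref{l coefficient}, applied first to $f$ and then to $f^{-1}$, gives
\[
(f(x)|f(w_j))=\lambda_j=(z|f(w_j)),\qquad \mu_k=(x|u_k)=(z|f(u_k)).
\]
The first relation implies $(z-f(x)\,|\,z)=0$. The second implies $(z-y_m\,|\,y_m)=0$, because the $f(u_k)$ are orthonormal. Hence, by \eqref{eq HS} and continuity in the first variable,
\[
\|z-y_m\|^2\le(z-y_m\,|\,z-y_m)=(z-y_m\,|\,z)\longrightarrow(z-f(x)\,|\,z)=0.
\]
Thus $f(x)=\lim y_m=z$, which proves \eqref{eq all pairs}.\smallskip

Now take finitely many $x_i\in S(E)$ and $t_i\in\mathbb R$. From \eqref{eq norming}, \eqref{eq all pairs} and $\M(B)=f(\M(E))$ we obtain
\[
\Bigl\|\sum_it_if(x_i)\Bigr\|=\max_{e\in\M(E)}\sum_it_i\,(f(x_i)|f(e))=\Bigl\|\sum_it_ix_i\Bigr\|.
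\]
So $T(\sum t_ix_i)=\sum t_if(x_i)$ is a well defined real linear isometry of $E$ into $B$ which extends $f$. It is surjective because its range contains $S(B)$.
\end{proof}

A compact C$^*$-algebra, that is, a $c_0$-sum of algebras $K(H_j)$ of compact operators, is a weakly compact JB$^*$-triple. In this case \eqref{eq spectral} is just the Schmidt expansion, taken in each summand. The other case of the theorem of Peralta and Tanaka is therefore included, with no separate argument in finite dimensions.

\begin{corollary}\label{c Cstar}
If $A$ and $B$ are compact C$^*$-algebras, then each surjective isometry $S(A)\to S(B)$ is the restriction of a real linear isometry of $A$ onto $B$.\hfill$\Box$
\end{corollary}

The proof uses spectral decompositions in both spaces. It does not recover the results of \cite{Pe20,OAI}, in which the target is an arbitrary Banach space.

\end{document}
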